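\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}

\title{Universally fibred links from linked twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghrist and Kin proved that, for many closed braids of the form
$(\sigma_1^{\pm1}\cdots\sigma_N^{\pm1})^m$, every vector field transverse to
the fibration of the complement has closed orbits of all link types. We give a
short proof of their theorem which uses no train tracks. The monodromy is a
linked twist map, and one unknotted orbit of this map gives rise to all links.
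The three cases of the theorem reduce to a single congruence. This congruence
always holds when $m=3$, which disproves a conjecture of Ghrist and Kin.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

This paper concerns the closed orbits which a fibration of a link complement
imposes on the flows transverse to it.

Birman and Williams \cite{BW} began the subject by constructing a template for
the fibration of the figure-eight knot. Ghrist \cite{G} found that this
template, like some much simpler ones, carries every link. Ghrist and Kin
\cite{GKin} then exhibited a large family of fibred links with the same
behaviour, and gave the property a name. Templates for all homogeneous braids
have since been constructed, for a different purpose, by Park \cite{Park}.

\begin{dfn}
A fibred link in $S^3$ is \df{universally fibred} if, for every vector field
$X$ transverse to the fibres, every link type is represented by a union of
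closed orbits of $X$.\footnote{As in \cite{BW,GKin}, the flow of $X$ is
understood to induce a return homeomorphism of the fibre. We need this only on
the open fibre.}
\end{dfn}

Throughout, $b$ is a braid
\[
b=\sigma_1^{\eps_1}\sigma_2^{\eps_2}\cdots\sigma_N^{\eps_N},\qquad \eps_i=\pm1,
\]
in which both signs occur. A \df{block} of $b$ is a maximal subword of
constant sign.

\medskip
\noindent
{\bf Main Theorem:}
For every $m\geq2$, the closure $K$ of $b^m$ is a fibred link of pseudo-Anosov
type. Let $p\leq q$ be the lengths of two adjacent blocks of $b$. Then $K$ is
universally fibred in each of the following cases:
\begin{enumerate}
\item[(a)] $m>\frac12(p+1)(q+1)$;
\item[(b)] $m=2$ or $m=3$;
\item[(c)] $p=1$ or $q\leq p+1$.
\end{enumerate}
\medskip

This contains the Main Theorem of \cite{GKin}, whose three cases are: all but
finitely many $m$; $m=2$; and $b$ containing four consecutive letters of
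alternating sign, which gives $p=q=1$. The case $m=3$ was conjectured to fail
for braids with two long blocks \cite[\S6.3]{GKin}.

\medskip
\noindent
{\bf Corollary:}
The closure of
$(\sigma_1\cdots\sigma_p\,\sigma_{p+1}^{-1}\cdots\sigma_{p+q}^{-1})^3$ is
universally fibred for all $p,q\geq1$.
\medskip

The proof in \cite{GKin} computes a train track for $b$, exchanges $b$ with its
axis, lifts a template to a branched cover, and isolates a subtemplate. In each
of the three cases it then locates three unlinked unknots with prescribed
twisting. We replace the pseudo-Anosov map by a composite of two shears. These
are monotone, so their hyperbolic orbits survive in every transverse flow, even
if we first slow the shears down. We find one unknotted orbit by solving two
linear equations. Slowing the shears near this orbit produces any prescribed
link. From template theory we use only Ghrist's theorem that $\LL(0,k)$ carries
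all links when $k<0$; the proof in \cite{GKin} also rests on the universality
results of \cite{G}.

Several of the ingredients are familiar. The description of the fibre as a
branched cover comes from \cite{Gol,BW}. Our shears are A'Campo's
t\^ete-\`a-t\^ete twists (see \cite{Graf}), their composite is a linked twist
map \cite{Dev}, and their monotonicity is that of the constructions of Thurston
\cite{Thu} and Penner \cite{Pen}. Ghrist and Holmes \cite{GH} obtained
universal templates from spiralling flows, and Etnyre and Ghrist \cite{EG}
reached $\LL(0,k)$ by adding twists to a handle. The idea of playing twists of
opposite signs against each other is in \cite{GHS,GKin}.

Section~\ref{sec_back} collects the background. In \S\ref{sec_family} we
construct the linked twist maps and show that their orbits persist. The unknot
and the template appear in \S\ref{sec_templates}, and the Main Theorem is
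deduced in \S\ref{sec_main}. We close with some remarks in \S\ref{sec_conc}.

\section{Background}
\label{sec_back}

All angles of rotation are measured in full turns, and $\theta\in\R/\Z$ denotes
the fibration. The set of all link types is closed under mirror images, so
global sign conventions play no role.

\subsection{Murasugi sums}
\label{sub_sum}

The \df{open book} of a surface homeomorphism fixing the boundary is its
mapping torus with solid tori attached in the usual way. For the monodromy of a
fibred link, this recovers $S^3$ with the link and its fibration.

\begin{thm}[Stallings \cite{Sta}, Gabai {\cite[Corollary 1.4]{Gab}}]
\label{thm_sum}
A Murasugi sum of two fibre surfaces is a fibre surface. Its monodromy is the
composite of the two monodromies, each extended by the identity.
\end{thm}

We recall how the flow decomposes (see \cite{Gab,Et}). Let
$\Sigma=\Sigma_+\cup\Sigma_-$, where $\Sigma_+\cap\Sigma_-$ consists of
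disjoint polygons with sides alternately in $\partial\Sigma_+$ and
$\partial\Sigma_-$. Let $\Phi_\pm$ be supported in $\Sigma_\pm$. Form the
mapping torus of $\Phi_-\circ\Phi_+$ by applying $\Phi_+$ at $\theta=\frac14$
and $\Phi_-$ at $\theta=\frac34$. For each polygon $P$, assign
$P\times[0,\frac12]$ to $\Sigma_+$ and $P\times[\frac12,1]$ to $\Sigma_-$.
This splits the open book along one 2-sphere for each polygon. The pieces are
the open books of the components of $\Sigma_\pm$, with a ball neighbourhood of
each polygon removed. By reparametrizing $\theta$ in each piece, we may take
these neighbourhoods as thin as we please. An orbit follows the suspension flow
of one piece until it lands on a polygon, where it crosses the sphere into the
next piece.

\subsection{Unremovable orbits}

Call a hyperbolic periodic point $z$ of a surface homeomorphism $f$
\df{solitary} if, for every $\nu\geq1$, a lift of $f^\nu$ to the universal
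cover which fixes a lift of $z$ fixes no other point. This is a property of the
orbit of $z$. The following is a form of the Asimov--Franks principle
\cite{AF,Hall}. We include a proof because we need it for links and for open
fibres. See \cite{Jiang} for Nielsen classes and the fixed point index.

\begin{lem}
\label{lem_persist}
Let $f_0$ be the return map of a flow transverse to the fibration of a
nontrivial fibred link, and let $O$ be a finite invariant set of solitary
points. Then every transverse vector field $X$ has a union of closed orbits
isotopic to the suspension of $O$.
\end{lem}

\begin{proof}
Rescale both flows so that $\dot\theta=1$. Follow $X$ for $0\leq\theta\leq t$
and the given flow for $t\leq\theta\leq1$. The return maps $f_t$ form an
isotopy of the open fibre $S$. Let $\nu$ be a common period for $O$. Given
$z\in O$, lift $f_t^\nu$ to an isotopy $F_t$ of the universal cover with
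$F_0(\tilde z)=\tilde z$. Let $\NN_z\subset[0,1]\times S$ be the image of
$\{(t,\tilde v):F_t(\tilde v)=\tilde v\}$. These Nielsen classes are open and
closed in $\{(t,v):f_t^\nu(v)=v\}$, and any two are equal or disjoint. Since
$\NN_z$ meets $t=0$ only in $z$, they are disjoint.

They are also compact. Given an end of $S$, choose annular neighbourhoods
$U'\subset U$ of it with $f_t^\nu(U')\subset U$ for all $t$. Suppose that
$(t,v)\in\NN_z$ with $v\in U'$. Then $F_t$ maps a lift of $U'$ into the lift of
$U$ containing it, and so commutes with the nontrivial deck transformation $g$
generating their stabilizer. By continuity $F_0$ commutes with $g$. It
therefore fixes $g\tilde z$, which is impossible.

Now consider the fixed points $(t,\iota)$ of the homotopy
$\iota\mapsto f_t\circ\iota\circ f_0^{-1}$ on the manifold of all maps
$\iota:O\to S$. Those with $(t,\iota(z))\in\NN_z$ for every $z$ form a compact
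open subset of the fixed set. Each such $\iota$ is injective, so the link type
of the suspension of $\iota(O)$ is locally constant on this subset. The part
with the desired link type is thus again compact and open. At $t=0$ it is a
single nondegenerate fixed point, of index $\pm1$. By homotopy invariance of
the index, it is nonempty at $t=1$.
\end{proof}

\subsection{Lorenz-like templates}
\label{sub_lorenz}

The template $\LL(0,k)$ is the Lorenz template with $k$ half twists inserted in
one of its two strips. Filling the hole of the untwisted strip gives the
following picture. There is a disc on which the semiflow spirals outward. An
unknotted band, otherwise disjoint from the disc, leaves the rim near angle $0$
and lands along the radius at angle $0$. Up to isotopy and mirror image, such a
configuration is determined by the twisting $k$ of the band. The sign of $k$ is
such that sending every strand once more around the disc has the effect of
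raising $k$ by $2$ \cite[Proposition 3.2.1]{GHS}.

\begin{thm}[Ghrist \cite{G}; see also {\cite[Theorem 2.4]{EG}}]
\label{thm_G}
If $k<0$, every link is isotopic to a union of closed orbits of $\LL(0,k)$.
\end{thm}

One closed orbit, the edge of the hole, misses the band. It can be avoided by
realizing two split copies of a link and discarding one. Every other closed
orbit has a \df{code}: the cyclic sequence of the numbers $j_i\geq0$ of turns
it makes on its successive passages across the disc. In a union of closed
orbits, distinct passages $i$ have distinct futures $(j_i,j_{i+1},\ldots)$.
These futures determine the order of the strands along the landing radius.
Hence any link which runs along the template with the same codes has the same
type. Applying Theorem~\ref{thm_G} to $\LL(0,k+2)$, we see that for $k<-2$
every link occurs on $\LL(0,k)$ with all $j_i\geq1$.

\section{A family of linked twist maps}
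\label{sec_family}

\subsection{The fibration}

The link $K$ bounds a surface $\Sigma$ built from a stack of horizontal discs
$P_0,\ldots,P_N$ centred on the braid axis, with $P_{i-1}$ joined to $P_i$ by
$m$ half-twisted bands of sign $\eps_i$. We make $\Sigma$ invariant under the
rotation $\rho$ through $1/m$ of a turn. The quotient is the same surface for
$m=1$. It is a disc, over which $\Sigma$ is the cyclic cover branched at the
$N+1$ centres.

\begin{lem}
\label{lem_fibre}
The surface $\Sigma$ is a fibre surface. Its monodromy is the lift of $b$, and
is of pseudo-Anosov type.
\end{lem}

\begin{proof}
Two consecutive discs and their bands form the fibre of a $(2,\pm m)$ torus
link. This is the Milnor fibre $z_1^2+z_2^m=1$ or its mirror image. Its
monodromy is the lift of the half twist exchanging the branch points
$z_1=\pm1$. The surface $\Sigma$ is the Murasugi sum of these fibres along the
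discs $P_i$, so Theorem~\ref{thm_sum} gives the first two assertions (cf.\
\cite{Sta,Bell}).

When $m=1$, the boundary of the stack descends once and climbs once. Hence the
closure of $b$ and its axis form a 2-bridge link with nonzero linking number.
Such a link is hyperbolic or a torus link \cite{Men}, so $b$ is pseudo-Anosov
or periodic. A periodic braid which permutes its $N+1$ strands cyclically is
conjugate to a nonzero power of $\sigma_1\cdots\sigma_N$, by Ker\'ekj\'art\'o's
theorem \cite{CK}. This is excluded because $|\sum\eps_i|<N$. So $b$ is
pseudo-Anosov. Its lift is too, since each branch point acquires at least
$m\geq2$ prongs.
\end{proof}

\subsection{Shears}

A block of length $n$ is supported on a subdisc containing $n+1$ branch points,
where it is the standard $(n+1)$st root of a full twist. We use the following
model for it. Take the annulus with coordinates $s\in\R/(n+1)\Z$ and
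$r\in[0,1]$, and identify $(i+t,1)$ with $(i-t,1)$ for $i\in\Z$ and
$|t|\leq\frac12$. The circle $r=1$ becomes a star whose $n+1$ tips are the
branch points. The block is the shear
\[
(s,r)\mapsto(s+r,r),
\]
which fixes the boundary and turns the star by one notch. The coordinates
$(s,r)$ have opposite orientations for blocks of opposite sign.

The subdiscs of adjacent blocks overlap in the image of one $P_i$. In each of
them we take the overlap to be the set where $s$ is within $\eta$ of the
relevant tip, with $\eta>0$ small. In the metric $ds^2+\eta^2dr^2$ this is the
square $[-\eta,\eta]^2$ modulo $\pm1$, and the two copies are glued by
exchanging the coordinates of the square.

Now lift to $\Sigma$. Let $\Sigma_+$ and $\Sigma_-$ be the unions of the
surfaces of the positive and the negative blocks. The preimage of a star is the
\df{spine} of its block. It cuts the surface of the block into \df{collars}, on
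which $s$ has period $\ell=\operatorname{lcm}(n+1,m)$; we call $r$ the
\df{depth}. Each component of $\Sigma_+\cap\Sigma_-$ is a \df{polygon}, which
the two spines cut into $2m$ \df{quadrants}. The coordinates
\[
(x,y)=(s,\eta r)\ \text{ on }\Sigma_+,\qquad (x,y)=(\eta r,s)\ \text{ on }\Sigma_-
\]
agree up to translation and an overall sign. They make $\Sigma$ a flat surface
with horizontal and vertical foliations. The \df{cone points} are the preimages
of the tips and centres of the stars. There the foliations have $m$ or $n+1$
prongs, so always at least two.

We shall need to slow the shears down. In any collar, choose a smooth function
$\chi(s)\geq0$ of integral $1$ supported away from the polygons. Choose also a
\df{delay}: a smooth nonincreasing function $\tau(r)\geq0$ which vanishes near
$r=1$. Replace the shear by the time-one map of
\begin{equation}
\label{eq_delay}
\dot s=r/w,\qquad \dot r=0,\qquad\text{where } w=1+r\,\tau(r)\chi(s).
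\end{equation}
Since $1/\dot s=1/r+\tau\chi$, the speed still increases with the depth, and a
point needs $\tau(r)$ extra units of time to cross the support of $\chi$.

Let $\Phi_\pm$ be the resulting maps of $\Sigma_\pm$, extended by the identity,
and put $\Phi=\Phi_-\circ\Phi_+$. Only consecutive blocks fail to commute, so
$b$ is conjugate to the product of its blocks in any order. For every choice of
delays, the suspension of $\Phi$ is therefore a flow transverse to the
fibration of $K$.

\subsection{Monotonicity}

\begin{lem}
\label{lem_solitary}
Let $z$ be a periodic point of $\Phi$ in an open quadrant, whose successive
images under $\Phi_+,\Phi_-,\Phi_+,\ldots$ avoid $\partial\Sigma_\pm$. Then $z$
is solitary.
\end{lem}

\begin{proof}
In flat coordinates $\Phi_+(x,y)=(g(x,y),y)$ with $g_x>0$ and $g_y\geq0$, and
$g_y>0$ inside $\Sigma_+$. Put $w_\pm=w$ on $\Sigma_\pm$ and $w_\pm=1$
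elsewhere; both equal $1$ on the polygons. By \eqref{eq_delay}, $\Phi_+$
preserves $w_+|dx|$ along horizontal lines. The same statements hold for
$\Phi_-$ and $w_-$ with $x$ and $y$ exchanged. Call a path \df{rising} if it
avoids the cone points and $x$ and $y$, suitably signed, are both nondecreasing
along it. Then $\Phi_\pm$ take rising paths to rising paths, without decreasing
the length $\int w_+|dx|+w_-|dy|$.

Pass to the universal cover. Let $F$ be a lift of a power of $\Phi$ fixing a
lift of $z$, which we again call $z$. After squaring $F$, the matrix $DF(z)$
has positive entries. Its determinant is $1$, since $w\,dx\,dy$ is invariant.
So $z$ is a saddle whose unstable direction has positive slope.

Call a horizontal or vertical leaf \df{regular} if it avoids the cone points
and the corners of the polygons. In $\Sigma$, all but finitely many leaves are
regular, and these are circles or proper arcs lying in parallel families. In
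the universal cover each regular leaf separates, and
\begin{equation}
\label{eq_bigon}
\text{a rising path which leaves a regular leaf never returns to it.}
\end{equation}
Indeed, a leaf and a transversal cannot bound a disc when all singularities
have at least two prongs, by the Euler--Poincar\'e formula
\cite[Expos\'e 5]{FLP}.

Call a point \df{generic} if both leaves through it are regular, as they are at
$z$. These leaves cut the cover into four open sectors, of which the two
containing the directions of positive slope are \df{rising}. Suppose that
$\zeta$ and its image under a lift of $\Phi_+$ are generic. The lift takes the
horizontal leaf through $\zeta$ to a horizontal leaf. It takes each half of the
vertical leaf to a rising path, which stays in the closure of a rising sector
by \eqref{eq_bigon}. Hence it maps each rising sector at $\zeta$ into the
corresponding rising sector at the image of $\zeta$. The same holds for
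$\Phi_-$.

Suppose that $F$ fixes $z'\neq z$. If $z'$ lay on a leaf through $z$, the image
under $F$ of the segment from $z$ to $z'$ would violate \eqref{eq_bigon}. So
$z'$ lies in a sector at $z$. We may assume that this sector is rising, since
everything above holds for $\Phi_\pm^{-1}$ once $x$ is replaced by $-x$.

Let $\gamma$ be an arc of the unstable curve running from $z$ into this sector,
with endpoint $\zeta$. Take it so short that $z'$ lies in the rising sector at
$\zeta$ which faces away from $z$. By avoiding countably many choices of
$\zeta$, we make all its successive images generic. Then, for every $i\geq0$,
the point $z'$ lies in the rising sector at $F^i(\zeta)$ facing away from $z$.
So every regular leaf crossed by $F^i(\gamma)$ separates $z$ from $z'$. By
\eqref{eq_bigon}, the integral of $|dx|+|dy|$ over $F^i(\gamma)$ is then at
most its integral over one fixed path from $z$ to $z'$. But $F^i(\gamma)$
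contains $i$ successive images of the unstable arc from $\zeta$ to $F(\zeta)$,
so its length tends to infinity. As $w$ is bounded, this is a contradiction.
\end{proof}

\section{Templates from a single unknot}
\label{sec_templates}

All cases of the Main Theorem follow from one criterion.

\begin{dfn}
A positive multiple $d$ of $n+1$ is \df{admissible} for a block of length $n$
if $d=n+1$ or $d\leq m$.
\end{dfn}

\begin{thm}
\label{thm_criterion}
Suppose that $d_+$ and $d_-$ are admissible for a positive block and an
adjacent negative block respectively, and that
\begin{equation}
\label{eq_cong}
d_+-d_-\equiv0,\ 1\text{ or }{-1}\pmod m.
\end{equation}
Then $K$ is universally fibred.
\end{thm}

We assume these hypotheses for the rest of the section, and let $P$ be the
polygon shared by the two blocks. An admissible $d$ is at most the period
$\ell$ of a collar. In the open book of a block, each collar sweeps out a
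tubular neighbourhood of a boundary component. We choose coordinates there so
that $(r,\theta)$ are polar coordinates on the meridian discs
$s=\text{const}$ and the flow is
\begin{equation}
\label{eq_helix}
\dot s=r/w,\qquad\dot r=0,\qquad\dot\theta=1.
\end{equation}
The flow lines are helices, of opposite handedness in the two blocks.

\subsection{The unknot}

\begin{lem}
\label{lem_unknot}
For small $\eta$, the flow with no delays has an unknotted closed orbit
$\kappa$ of the following form. It starts in an open quadrant of $P$, advances
by $d_++O(\eta)$ along a positive collar, and lands in an open quadrant of $P$.
It then returns by advancing $d_-+O(\eta)$ along a negative collar. It lands on
a polygon at no other time.
\end{lem}

\begin{proof}
The positive spine cuts $P$ into half-squares $H_a=\rho^aH_0$, and the negative
spine cuts it into half-squares $V_a=\rho^aV_0$, where $a\in\Z/m$. The boundary
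of the subdisc of a block encloses $n+1$ branch points, and $s$ runs around the
two subdiscs in opposite directions. So, for the right choice of the direction
of $\rho$, advancing by $d_+$ takes $H_a$ to $H_{a+d_+}$, and advancing by
$d_-$ takes $V_a$ to $V_{a-d_-}$. Choose $V_0$ so that the quadrants are
$H_a\cap V_a$ and $H_a\cap V_{a+1}$. By \eqref{eq_cong} there are
$c,c'\in\{0,1\}$ with $d_+-d_-\equiv c-c'$. A positive collar then leads from
$Q=H_0\cap V_c$ to $Q'=H_{d_+}\cap V_{d_++c'}$, and a negative collar leads
back.

A point of a quadrant is determined by its depths $(r_+,r_-)$ in the two
collars. Take points of $Q$ and $Q'$ with the same depths. The shear $\Phi_+$
carries the first to the second in $d_++1$ steps, and $\Phi_-$ carries the
second to the first in $d_-+1$ steps, provided that
\[
(d_\pm+1)\,r_\pm=d_\pm+e_\pm\eta\,(1-r_\mp).
\]
Here $e_\pm\in\{0,2,-2\}$ depend only on $Q$ and $Q'$. These two equations have
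a solution $r_\pm=d_\pm/(d_\pm+1)+O(\eta)$. The intermediate values of $s$ are
at distance at least $1/(d_\pm+1)-O(\eta)$ from the integers. So the
intermediate points miss all polygons and are fixed by the other shear. This
gives the closed orbit $\kappa$.

By \S\ref{sub_sum}, $\kappa$ crosses the sphere of $P$ twice and meets no other
sphere. It is therefore a connected sum of two knots, one in the open book of
each block. Each summand is a helix closed up by an arc in $P$. Shrinking the
helix to its axis, we obtain a boundary arc $\beta$ of length $d$, closed up by
a chord of $P$. (If $d=\ell$, close the helix by a short arc of constant depth.
The summand then lies on a torus $r=\text{const}$ and runs once along it, so it
is isotopic to the boundary component $\beta$ itself.)

Identify the open book of the block with $S^3$ so that its page is the
corresponding part of the stack, and turn the stack so that $P$ is on top. Each
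advance by $n+1$ covers the boundary of the quotient once. It thus descends
once, climbs once, and makes $(n+1)/m$ turns about the braid axis. If $d=n+1$,
the summand has a single maximum and a single minimum, so it is unknotted. If
$d\leq m$, then $\beta$ winds monotonically at most once about the axis. The
cone on $\beta$ from the centre of $P$ is then an embedded disc, and the
summand is again unknotted.
\end{proof}

\subsection{The template}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Fix $\eta$ and $\kappa$ as in Lemma~\ref{lem_unknot}, and fix $r^*<1$ greater
than both depths $r_\pm$. In each of the two collars used by $\kappa$, measure
$s$ from the starting polygon and support $\chi$ in $(\frac14,\frac12)$. We use
delays $\tau_\pm$ in these two collars only, vanishing for $r\geq r^*$. They
alter \eqref{eq_helix} only in the solid cylinders
\[
C_\pm=\{\tfrac14\leq s\leq\tfrac12,\ r\leq r^*\},
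\]
each of which $\kappa$ crosses once. Given a link $L$, we shall choose the
delays so that $L$ appears among the closed orbits.

\smallskip
\emph{Step 1: the band.}
On $C_+$ put $u=r-r_+$. Rotate the circles on which $s$ and $r$ are constant to
obtain an angle $\alpha$ which, for small $|u|$, is constant along undelayed
flow lines and vanishes on $\kappa$. A delayed flow line keeps its radius as it
crosses $C_+$, and $\alpha$ increases by $\tau_+(r)$. Outside $C_+$, the flow
along $\kappa$ gives a local diffeomorphism
\[
(u,\alpha)\mapsto\bigl(A_1(u,\alpha),A_2(u,\alpha)\bigr)
\]
from the exit disc of $C_+$ to its entrance disc, fixing $(0,0)$. The direction
$\partial_\alpha$ projects along the flow to the horizontal direction of
$\Sigma$. The negative shears tilt this direction, and the positive shears
preserve $dy$. Hence $\partial_\alpha A_1(0,0)\neq0$.

Let a short arc of the circle $u=0$ flow from the exit disc to the entrance
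disc. It arrives transverse to the circles $u=\text{const}$, and we slide it
along them onto the radius $\alpha=0$. It sweeps out a band, which is unknotted
because $\kappa$ is. Flatten $C_+$ to a disc and put an outward spiral flow on
the subdisc $u\leq0$, with $\alpha$ increasing. By \S\ref{sub_lorenz}, this
subdisc and the band form a template $\LL(0,k)$, up to mirror image.

Now let $\tau_-$ equal an integer $J$ on a neighbourhood of $[0,r_-]$. This
inserts $J$ rigid turns into $C_-$ at those radii. It changes neither
$(A_1,A_2)$ nor the knot type of $\kappa$, and it adds $J$ full twists to the
band. These twists are opposite in sign to the one made by a turn in $C_+$, so
$k$ becomes $k-2J$. Fix $J$ so that $k-2J<-2$. By \S\ref{sub_lorenz}, $L$ is
then represented on the template by codes $(j_i)$ with all $j_i\geq1$. Here $i$
runs over the finitely many passages, and $i+1$ is the passage after $i$ on the
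same component.

\smallskip
\emph{Step 2: the orbits.}
For small $\delta>0$, choose the delay $\tau_+$ so that
\[
\tau_+(r_++u)=-u/\delta\qquad\text{for}\quad
\tfrac12\leq-u/\delta\leq1+\max j_i .
\]
For $\lambda\in[0,1]$, consider the equations
\begin{equation}
\label{eq_orbit}
u_{i+1}=A_1(\lambda u_i,\alpha_i),\qquad
\alpha_{i+1}+j_{i+1}=\lambda A_2(\lambda u_i,\alpha_i)-u_{i+1}/\delta .
\end{equation}
When $\lambda=1$, they say that the $(u_i,\alpha_i)$ are the successive exit
points from $C_+$ of closed orbits of the delayed flow. For general $\lambda$
they say the same after we insert a squeeze $u\mapsto\lambda u$ just beyond the
exit disc, and a squeeze $\alpha\mapsto\lambda\alpha$ just before the entrance
disc.

Substitute $(u_i,\alpha_i)=\delta(U_i,W_i)$ and divide the first equation by
$\delta$. The system extends smoothly to $\delta=0$, where it reads
\[
U_{i+1}=\lambda U_i\,\partial_uA_1(0,0)+W_i\,\partial_\alpha A_1(0,0),
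\qquad U_{i+1}=-j_{i+1}.
\]
This linear system is nonsingular for every $\lambda$. By the implicit function
theorem, for small $\delta$ the system \eqref{eq_orbit} has a solution,
continuous in $\lambda\in[0,1]$, with $-u_i/\delta=j_i+O(\delta)$ and
$\alpha_i=O(\delta)$.

\smallskip
\emph{Step 3: the link type.}
For each $\lambda$, the solution traces out closed curves in $S^3$. Two strands
which met would coincide from then on, whereas distinct passages have distinct
futures. So the curves are simple and disjoint, and varying $\lambda$ is an
isotopy of links.

At $\lambda=0$ the strands run along the band of Step 1, at distinct positions
$\alpha_i$. Put $T_i=j_i+\alpha_i$. The $i$th strand enters $C_+$ at
$(u,\alpha)=(-\delta T_i,0)$, makes $T_i$ turns, and is pushed radially to
$u=0$. Spread this push along the cylinder, keeping the radial order of the
strands. The $i$th strand becomes
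\[
(u,\alpha)=\bigl(-\delta(1-h)T_i,\ hT_i\bigr),
\]
where $h\in[0,1]$ is the position along $C_+$. These arcs project to disjoint
orbit segments of the spiral flow $\dot u=\delta$, $\dot\alpha=1$. After
flattening $C_+$, the link therefore runs along the template with codes
$(j_i)$, and so has type $L$.

\smallskip
Thus at $\lambda=1$ we have closed orbits of a delayed flow which form the link
$L$. Outside $C_\pm$ they stay within $O(\delta)$ of $\kappa$, so for small
$\delta$ they satisfy the hypotheses of Lemma~\ref{lem_solitary}. By
Lemma~\ref{lem_persist}, $L$ occurs in every transverse vector field.
\end{proof}

\section{The Main Theorem}
\label{sec_main}

Lemma~\ref{lem_fibre} shows that $K$ is fibred and of pseudo-Anosov type.
Condition \eqref{eq_cong} is symmetric in the two blocks. It remains to find
admissible numbers $d$ and $d'$, for the blocks of lengths $p$ and $q$, with
$d-d'\equiv0$ or $\pm1\pmod m$.

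\subsection{Main Theorem (c)}
Take $d'=q+1$. If $q\leq p+1$, take $d=p+1$. If $p=1$, every even number in
$[2,m]$ is admissible, and each of the residues $1,\ldots,m$ is within $1$ of
such a number. \qed

\subsection{Main Theorem (b)}
Take $d=p+1$ and $d'=q+1$. Modulo $2$ or $3$, every integer is congruent to $0$
or $\pm1$. \qed

\subsection{Main Theorem (a)}
There is an integer $j$ with $1\leq j\leq(p+1)/2$ such that $j(q+1)\equiv0$ or
$\pm1\pmod{p+1}$. Indeed, if $p+1$ and $q+1$ have a common factor $e>1$, take
$j=(p+1)/e$. Otherwise take an inverse of $q+1$ or of $-(q+1)$. Put
$d'=j(q+1)$, and let $d$ be a multiple of $p+1$ with $|d-d'|\leq1$. Since
$2\leq d'\leq\frac12(p+1)(q+1)<m$, both $d$ and $d'$ lie in $[1,m]$, so they
are admissible. \qed

\section{Concluding remarks}
\label{sec_conc}

\subsection{The refinements of Ghrist and Kin}
The explicit form of (a) in \cite[\S5.3]{GKin} covers $m\geq q(q-1)$. Our
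theorem includes this range. Either (c) applies, or $p\leq q-2$ and
$\frac12(p+1)(q+1)\leq\frac12(q^2-1)<q(q-1)$.

Every fibred non-torus 2-bridge knot is the closure of some $b^2$, by
\cite{GKaz} and \cite[\S6.1]{GKin}. So (b) also recovers the result of
\cite{GKin} that these knots are universally fibred.

\subsection{The remaining exponents}
Ghrist and Kin ask whether every fibred link of pseudo-Anosov type is
universally fibred. The Corollary removes their proposed counterexamples, but
does not settle the question, even within this family. For instance,
\eqref{eq_cong} has no admissible solution when $(p,q,m)=(2,4,4)$.

\begin{question}
Is the closure of
$(\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1}\sigma_5^{-1}\sigma_6^{-1})^4$
universally fibred?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} D. Asimov and J. Franks, \emph{Unremovable closed orbits}, in:
Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 22--29.

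\bibitem{Bell} M. Bell, \emph{The monodromies of homogeneous links},
arXiv:1207.0161.

\bibitem{BW} J. Birman and R. Williams, \emph{Knotted periodic orbits in
dynamical systems II: knot holders for fibered knots}, Contemp. Math. 20
(1983), 1--60.

\bibitem{CK} A. Constantin and B. Kolev, \emph{The theorem of Ker\'ekj\'art\'o
on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40
(1994), 193--204.

\bibitem{Dev} R. Devaney, \emph{Subshifts of finite type in linked twist
mappings}, Proc. Amer. Math. Soc. 71 (1978), 334--338.

\bibitem{Et} J. Etnyre, \emph{Lectures on open book decompositions and contact
structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem{EG} J. Etnyre and R. Ghrist, \emph{Contact topology and hydrodynamics
III}, Trans. Amer. Math. Soc. 352 (2000), 5781--5794; arXiv:math-ph/9906021.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de
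Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Gab} D. Gabai, \emph{The Murasugi sum is a natural geometric operation
II}, Contemp. Math. 44 (1985), 93--100.

\bibitem{GKaz} D. Gabai and W. Kazez, \emph{Pseudo-Anosov maps and surgery on
fibred 2-bridge knots}, Topology Appl. 37 (1990), 93--100.

\bibitem{G} R. Ghrist, \emph{Branched two-manifolds supporting all links},
Topology 36 (1997), 423--448.

\bibitem{GH} R. Ghrist and P. Holmes, \emph{An ODE whose solutions contain all
knots and links}, Internat. J. Bifur. Chaos 6 (1996), 779--800.

\bibitem{GHS} R. Ghrist, P. Holmes and M. Sullivan, \emph{Knots and Links in
Three-Dimensional Flows}, Lecture Notes in Math. 1654, Springer, 1997.

\bibitem{GKin} R. Ghrist and E. Kin, \emph{Flowlines transverse to fibred knots
and links}, arXiv:math/0301250; published as \emph{Flowlines transverse to knot
and link fibrations}, Pacific J. Math. 217 (2004), 61--86. Our references are
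to the arXiv version.

\bibitem{Gol} D. Goldsmith, \emph{Symmetric fibered links}, in: Knots, Groups,
and 3-Manifolds, Ann. of Math. Studies 84, Princeton, 1975, 3--23.

\bibitem{Graf} C. Graf, \emph{T\^ete-\`a-t\^ete graphs and twists},
arXiv:1408.1865.

\bibitem{Hall} T. Hall, \emph{Unremovable periodic orbits of homeomorphisms},
Math. Proc. Cambridge Philos. Soc. 110 (1991), 523--531.

\bibitem{Jiang} B. Jiang, \emph{Lectures on Nielsen Fixed Point Theory},
Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating
knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Park} S. Park, \emph{Flow loops and quantum groups}, arXiv:2605.21382.

\bibitem{Pen} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms},
Trans. Amer. Math. Soc. 310 (1988), 179--197.

\bibitem{Sta} J. Stallings, \emph{Constructions of fibred knots and links},
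Proc. Sympos. Pure Math. 32, Part 2 (1978), 55--60.

\bibitem{Thu} W. Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\end{thebibliography}

\end{document}
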